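\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

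\title[Uniqueness for measure differential equations]{Uniqueness and sharp convergence rates for measure differential equations with growth/decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a measure differential equation with a source and a nonlinear growth/decay term under the continuity condition of D\"ull, Gwiazda, Marciniak-Czochra and Skrzeczkowski, without their Lipschitz assumption on the measure vector field. In dimension $d\geq2$ there is exactly one weak solution, and the lattice approximations with time step $1/N$ converge to it at rate $N^{-1/2}$. In dimension one, where weak solutions need not be unique, there is exactly one solution satisfying an entropy condition, and the rate is $1/\log N$. Both rates are optimal. In particular, the semigroup of solutions is determined by the model functions, and no Dirac germ has to be prescribed.
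\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper concerns the Cauchy problem for the measure differential equation (MDE)
\begin{equation}\label{eq:MDE}
\dot\mu_t=V[\mu_t]\oplus c(\cdot,\mu_t)\,\mu_t\oplus s[\mu_t]
\end{equation}
in the cone $\M^+(\R^d)$ of finite nonnegative measures. The measure vector field (MVF) $V$ assigns to $\mu$ a distribution $V[\mu]\in\M^+(\R^d\times\R^d)$ of positions and velocities whose first marginal is $\mu$. The function $c$ is a growth rate of arbitrary sign and $s$ is a nonnegative source.\\

\noindent The conservative equation is due to Piccoli \cite{P}. The source was added by Piccoli and Rossi \cite{PR}, and the growth/decay term by D\"ull, Gwiazda, Marciniak-Czochra and Skrzeczkowski \cite{DGMS}. In these papers a solution is obtained by compactness, as the limit of a subsequence of lattice approximate solutions; see \cite{CCDP} for other schemes. In \cite{DGMS}, existence is proved for Lipschitz continuous $V$, and the constructed solutions are shown to depend continuously on the data under a further condition, \eqref{V3} below. Weak solutions are not unique in general \cite{P}. The uniqueness theorems of \cite{P,PR,DGMS} therefore assume that a \emph{Dirac germ} is given, that is, a short-time evolution for all finite sums of Dirac masses, and state that at most one Lipschitz semigroup is compatible with it. This leaves open whether the whole sequence of approximations converges, which solution it selects, and how fast.\\

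\noindent We answer these questions under condition \eqref{V3}, and we remove the Lipschitz assumption on $V$. The answer depends on the dimension. For $d\geq2$ no selection is needed, because weak solutions turn out to be unique. For $d=1$ the field $V$ determines a scalar conservation law for the distribution function of $\mu_t$, and the scheme selects its unique entropy solution. In both cases we find the optimal order of convergence. Since \eqref{V3} follows from the condition of Piccoli and Rossi \cite[Appendix A]{DGMS}, the uniqueness results and error bounds also hold in the setting of \cite{PR}.\\

\noindent The closest results we know of are those of Cavagnari, Savar\'e and Sodini on conservative equations whose field is dissipative for the quadratic Wasserstein distance. They proved convergence of the explicit Euler scheme with order $1/2$ \cite{CSS1}, see also \cite{CSS3}, and showed that for large classes of fields dissipativity along optimal couplings implies dissipativity along all couplings \cite{CSS2}. From \cite{CSS2} we borrow the idea of moving finitely many particles along segments perturbed so as to avoid collisions. That theory rests on the quadratic cost, whereas \eqref{V3} is a condition of $L^1$ type, and we shall see that under \eqref{V3} the order $1/2$ can fail. In dimension one we build on the known link between transport of measures and conservation laws \cite{B,BBL}, on the doubling of variables of Kruzhkov \cite{Kr} and Kuznetsov \cite{Ku}, and on the logarithmic kernel of Yamada and Watanabe \cite{YW}.

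\section{Problem formulation and main results}

\noindent We write $|\mu|$ for the mass of $\mu\in\M^+(\R^d)$, $\M^+_c(\R^d)$ for the compactly supported measures, $B(x,R)$ for the closed Euclidean ball, and $\langle\psi,\mu\rangle=\int\psi\diff\mu$. The flat norm of a signed measure is
\[
\|\mu\|=\sup\{\langle\psi,\mu\rangle:\|\psi\|_{BL}\leq1\},\qquad\|\psi\|_{BL}=\max\{\|\psi\|_\infty,\operatorname{Lip}\psi\}.
\]
We disintegrate $V[\mu]=\mu(\diff x)\,\gamma^\mu_x(\diff v)$ and define the mean velocity, the momentum, the transport step and the reaction term by
\begin{gather*}
b[\mu](x)=\int v\diff\gamma_x^\mu(v),\qquad J[\mu]=b[\mu]\,\mu,\\
F_h\mu=(x+hv)_\#V[\mu],\qquad\cR[\mu]=c(\cdot,\mu)\,\mu+s[\mu].
\end{gather*}

\begin{definition}\label{def:sol}
A \textbf{solution} to \eqref{eq:MDE} is a continuous curve $\mu_\bullet:[0,T]\to(\M^+(\R^d),\|\cdot\|)$, with supports contained in a common ball, such that for all $\varphi\in C_c^\infty(\R^d)$ and $t\in[0,T]$
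\[
\langle\varphi,\mu_t-\mu_0\rangle=\int_0^t\Big(\int\nabla\varphi(x)\cdot v\diff V[\mu_r](x,v)+\langle\varphi,\cR[\mu_r]\rangle\Big)\diff r.
\]
\end{definition}

\noindent This is the weak formulation of \cite{DGMS}. We include the bound on the supports, which holds for the solutions constructed there, because the hypotheses on $V$ are uniform only on balls.

\begin{assumption}\label{ass:basic}
\begin{itemize}
\item[\textbf{(V)}] There is $C_S>0$ such that for all $\mu\in\M_c^+(\R^d)$
\begin{equation}\label{V1}\tag{$V_1$}
|v|\leq C_S\Big(1+\sup_{y\in\supp\mu}|y|\Big)\quad\text{for all }(x,v)\in\supp V[\mu].
\end{equation}
\item[\textbf{(S)}] The map $s:\M^+(\R^d)\to\M^+(\R^d)$ is Lipschitz continuous in the flat norm, and all $s[\mu]$ are supported in one ball.
\item[\textbf{(C)}] The function $c:\R^d\times\M^+(\R^d)\to\R$ is bounded and Lipschitz continuous.
\end{itemize}
\end{assumption}

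\begin{assumption}[MVF continuity condition]\label{ass:V3}
For every $R>0$ there are $C_H,h_0>0$ such that for all $\mu,\nu$ supported in $B(0,R)$
\begin{equation}\label{V3}\tag{$V_3$}
\|F_h\mu-F_h\nu\|\leq(1+C_Hh)\,\|\mu-\nu\|,\qquad0<h\leq h_0.
\end{equation}
\end{assumption}

\noindent The labels are those of \cite{DGMS}, where it is assumed in addition that
\begin{equation}\label{V2}\tag{$V_2$}
\|V[\mu]-V[\nu]\|\leq C_F(R)\,\|\mu-\nu\|\quad\text{for $\mu,\nu$ supported in }B(0,R).
\end{equation}
We do not need \eqref{V2}. Let $\mu_t^N$ be the lattice approximate solution of \cite{DGMS} with time step $1/N$, recalled in \eqref{eq:scheme}. Our first main result is the following.

\begin{theorem}[Dimension $d\geq2$]\label{thm:multi}
Let $d\geq2$ and let Assumptions \ref{ass:basic} and \ref{ass:V3} hold. For every $\mu_0\in\M_c^+(\R^d)$ there is exactly one solution $\mu_\bullet$ to \eqref{eq:MDE} with initial condition $\mu_0$. Moreover, with $C$ independent of $N$,
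\[
\sup_{t\in[0,T]}\|\mu_t^N-\mu_t\|\leq\frac{C}{\sqrt N}.
\]
\end{theorem}

\noindent For $d=1$ we need more notation. For a signed measure $\mu$ let $u_\mu(x)=\mu((-\infty,x])$. For $\mu\in\M_c^+(\R)$ let $X_\mu(k)=\inf\{x:u_\mu(x)>k\}$, $0<k<|\mu|$, be the quantile function, and let $\mu^{k,r}$ be the measure with quantile function $X_\mu+r\one_{(k,\infty)}$. For $k\geq0$ we set
\begin{equation}\label{eq:flux}
S[\mu](k)=\int_0^{\min\{k,|\mu|\}}b[\mu](X_\mu(j))\diff j,\qquad f[\mu](k)=\lim_{r\downarrow0}S[\mu^{k,r}](k).
\end{equation}
Thus the \textbf{flux} $f[\mu](k)$ is the momentum of the leftmost mass $k$ after the remaining mass has been detached from it. By Lemma \ref{lem:flux} below, the limit exists, $f[\mu]$ is Lipschitz continuous and $\partial_x\big(f[\mu](u_\mu)\big)=J[\mu]$. With $g[\mu]=u_{\cR[\mu]}$, the function $u(t,\cdot)=u_{\mu_t}$ of a solution therefore satisfies
\[
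\partial_tu+\partial_x\big(f[\mu_t](u)\big)=g[\mu_t].
\]

\begin{definition}\label{def:entropy}
Let $d=1$. A solution $\mu_\bullet$ is an \textbf{entropy solution} if for every convex $\eta\in C^2(\R)$
\[
\partial_t\eta(u)+\partial_x\big(q_t(u)\big)\leq\eta'(u)\,g[\mu_t],\qquad q_t(k)=\int_0^k\eta'(j)\,f[\mu_t]'(j)\diff j,
\]
in the sense of distributions on $(0,T)\times\R$.
\end{definition}

\begin{theorem}[Dimension $d=1$]\label{thm:one}
Let $d=1$ and let Assumptions \ref{ass:basic} and \ref{ass:V3} hold. For every $\mu_0\in\M_c^+(\R)$ there is exactly one entropy solution $\mu_\bullet$ to \eqref{eq:MDE} with initial condition $\mu_0$. Moreover, with $C$ independent of $N\geq2$,
\[
\sup_{t\in[0,T]}\|\mu_t^N-\mu_t\|\leq\frac{C}{\log N}.
\]
\end{theorem}

\begin{corollary}\label{cor:semigroup}
The solutions in Theorems \ref{thm:multi} and \ref{thm:one} form a semigroup, are Lipschitz continuous in time and satisfy $\|\mu_t-\nu_t\|\leq e^{Ct}\|\mu_0-\nu_0\|$ on $[0,T]$. The constants here and in both theorems depend on the initial data only through bounds on their masses and supports.
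\end{corollary}

\noindent The rates cannot be improved and the entropy condition cannot be omitted, even if \eqref{V2} is assumed.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $c=0$, $s=0$ and $T=1$. For every $d$ there are an MVF satisfying \eqref{V1}, \eqref{V2}, \eqref{V3} and a constant $c_0>0$ such that, for $\mu_0=\delta_0$ and all large $N$,
\[
\|\mu_1^N-\mu_1\|\geq\frac{c_0}{\sqrt N}\quad\text{if }d\geq2,\qquad\|\mu_1^N-\mu_1\|\geq\frac{c_0}{\log N}\quad\text{if }d=1.
\]
For $d=1$ the same MVF admits two different solutions starting from $\delta_1$.
\end{theorem}

\noindent The paper is organized as follows. In Section \ref{sec:flat} we derive from \eqref{V3} estimates for systems of finitely many particles. Section \ref{sec:construction} recalls the scheme and gives existence. Theorems \ref{thm:multi} and \ref{thm:one} are proved in Sections \ref{sec:multi} and \ref{sec:one}, which are independent of each other. Section \ref{sec:sharp} contains the proofs of Corollary \ref{cor:semigroup} and Theorem \ref{thm:sharp}.

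\section{Flat norm and finitely supported measures}\label{sec:flat}

\noindent Let $\K=\K(R,\bar m)$ be the set of nonnegative measures supported in $B(0,R)$ with mass at most $\bar m$. It is compact in the flat norm, which metrizes narrow convergence on $\K$, and finitely supported measures are dense in it. On $\K$ the map $\cR$ is Lipschitz continuous in the flat norm and bounded in total variation, and the velocities are bounded by a constant $M$.

Constants $C$, and those implicit in $O(\cdot)$, may depend on $d$, $T$, $\K$ and the model functions. They never depend on $N$ or on the number and the individual masses of particles. Some auxiliary measures lie in a larger set of the same type, determined by $\K$; we then take $M$, $C_H$, $h_0$ for that set. We put $\sgn z=z/|z|$ and $\sgn0=0$. Assumptions \ref{ass:basic} and \ref{ass:V3} are in force unless stated otherwise.\\

\noindent A \textbf{partial coupling} of $\mu$ and $\nu$ is a measure $\pi\in\M^+(\R^d\times\R^d)$ whose marginals are dominated by $\mu$ and $\nu$, respectively. We use the duality formula \cite{PR16}
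\begin{equation}\label{eq:duality}
\|\mu-\nu\|=\min_\pi\cC(\pi),\qquad\cC(\pi)=\int|x-y|\diff\pi+|\mu|+|\nu|-2|\pi|.
\end{equation}

\begin{lemma}\label{lem:J}
\begin{itemize}
\item[(i)] For smooth $\varphi$, the map $\mu\mapsto\int\nabla\varphi\cdot\diff J[\mu]$ is continuous on $\K$.
\item[(ii)] For $\mu,\nu\in\K$ we have $|J[\mu](\R^d)-J[\nu](\R^d)|\leq C\|\mu-\nu\|$.
\item[(iii)] For finitely supported $\mu,\nu\in\K$ we have $\|J[\mu]-J[\nu]\|_{TV}\leq C\|\mu-\nu\|_{TV}$. If moreover $\nu\leq\mu$, then $\int|b[\mu]-b[\nu]|\diff\nu\leq C(|\mu|-|\nu|)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map in (i) is the uniform limit, as $h\to0$, of the continuous maps $\mu\mapsto h^{-1}\langle\varphi,F_h\mu-\mu\rangle$. For (ii), let $|e|=1$ and let $\psi$ be a truncation of $z\mapsto e\cdot z$ which leaves it unchanged on $B(0,R+h_0M)$. Then $h_0\,e\cdot J[\mu](\R^d)=\langle\psi,F_{h_0}\mu-\mu\rangle$, which is Lipschitz continuous in $\mu$.

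In (iii) we may assume $\nu\leq\mu$, by comparing both measures with their minimum. For each atom $x$ of $\mu$ let $e_x=\sgn\big((J[\mu]-J[\nu])(\{x\})\big)$ and put $\psi(z)=1-hM+e_x\cdot(z-x)$ on $B(x,hM)$. For small $h$, $\psi$ extends to $\R^d$ with $\|\psi\|_{BL}\leq1$, and \eqref{V3} gives
\[
(1-hM)(|\mu|-|\nu|)+h\|J[\mu]-J[\nu]\|_{TV}\leq(1+C_Hh)(|\mu|-|\nu|).
\]
This is the first claim. The second follows from $(b[\mu]-b[\nu])\nu=J[\mu]-J[\nu]-b[\mu](\mu-\nu)$.
\end{proof}

\noindent Given masses $m_1,\dots,m_n>0$ with sum at most $\bar m$ and a \textbf{configuration} $\bx=(x_1,\dots,x_n)\in B(0,R)^n$, we write
\[
\mu_\bx=\sum_im_i\delta_{x_i},\qquad\gamma_i(\bx)=\gamma^{\mu_\bx}_{x_i},\qquad b_i(\bx)=b[\mu_\bx](x_i).
\]
We call $\bx$ \textbf{separated} if the points $x_i$ are distinct. Lemma \ref{lem:J}(i), applied with $\varphi$ linear near $x_i$ and zero near the other atoms, gives for every $\bx$
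\begin{equation}\label{eq:cluster}
\sum_{j:\,x_j=x_i}m_jb_j(\by)\to J[\mu_\bx](\{x_i\})\qquad\text{as }\by\to\bx.
\end{equation}
In particular, $b_i$ is continuous at separated configurations.

\begin{lemma}\label{lem:local}
Suppose that every configuration on the segment from $\by$ to $\bx$ is separated. Let $\phi_i:\R^d\to\R$ be $1$-Lipschitz functions such that $\phi_i(v)=\sgn(x_i-y_i)\cdot v$ whenever $x_i\neq y_i$. Then
\[
\sum_im_i\langle\phi_i,\gamma_i(\bx)-\gamma_i(\by)\rangle\leq C_H\sum_im_i|x_i-y_i|.
\]
\end{lemma}

\begin{proof}
Along the segment the mutual distances of the particles are at least $4\delta$ for some $\delta\in(0,1]$. Both sides are additive under subdivision of the segment, so we may assume $|x_i-y_i|\leq\delta/2$. We may also assume $\phi_i(0)=0$. Let $h\leq\min\{h_0,\delta/(2M)\}$ and put $\psi(z)=h\phi_i((z-y_i)/h)$ on $B(y_i,\delta)$. Since $|\psi|\leq\delta$ and the balls are at least $2\delta$ apart, $\psi$ extends with $\|\psi\|_{BL}\leq1$. Now
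\[
\langle\psi,F_h\mu_\bx-F_h\mu_\by\rangle=\sum_im_i|x_i-y_i|+h\sum_im_i\langle\phi_i,\gamma_i(\bx)-\gamma_i(\by)\rangle,
\]
and by \eqref{V3} this is at most $(1+C_Hh)\sum_im_i|x_i-y_i|$.
\end{proof}

\section{Construction of solutions}\label{sec:construction}

\noindent Let $\tau=1/N$ and $t_l=l\tau$. Let $\lfloor v\rfloor$ denote coordinatewise rounding down to $\tau\mathbb Z^d$, and let $\mathcal A$ be the push-forward under rounding down to $\tau^2\mathbb Z^d$. The \textbf{lattice approximate solution} is given by $\mu_0^N=\mathcal A\mu_0$ and
\begin{equation}\label{eq:scheme}
\mu^N_{t_l+h}=(x+h\lfloor v\rfloor)_\#\big(e^{hc(x,\mu^N_{t_l})}\,V[\mu^N_{t_l}]\big)+h\,\mathcal As[\mu^N_{t_l}],\qquad0\leq h\leq\tau.
\end{equation}
Each $\mu^N_{t_l}$ is supported on finitely many points of $\tau^2\mathbb Z^d$. In \cite{DGMS} the lattices are cut off outside $[-N,N]^d$, which makes no difference for large $N$.

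As in \cite[Section 4]{DGMS}, Assumption \ref{ass:basic} gives uniform bounds. Indeed, the masses obey a recursion $y_{l+1}\leq(1+C\tau)y_l+C\tau$, and so do the radii of balls containing the supports, once the first ball contains all $\supp\mathcal As[\mu]$. Hence all $\mu_t^N$, $t\leq T$, lie in one set $\K$. It then follows from \eqref{eq:scheme} that
\begin{equation}\label{eq:consistency}
\|\mu_t^N-\mu_r^N\|\leq C|t-r|,\qquad\big\|\mu^N_{t_{l+1}}-F_\tau\mu^N_{t_l}-\tau\cR[\mu^N_{t_l}]\big\|\leq C\tau^2,
\end{equation}
and clearly $\|\mu_0^N-\mu_0\|\leq C\tau^2$.

\begin{proposition}\label{prop:existence}
Suppose only that Assumption \ref{ass:basic} and the conclusion of Lemma \ref{lem:J}(i) hold. Then $(\mu^N_\bullet)_N$ has a uniformly convergent subsequence, and every such limit is a solution to \eqref{eq:MDE}.
\end{proposition}

\begin{proof}
The first claim follows from the Arzel\`a--Ascoli theorem. For $\varphi\in C_c^\infty(\R^d)$, \eqref{eq:consistency} and Taylor's formula give
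\[
\langle\varphi,\mu^N_{t_{l+1}}-\mu^N_{t_l}\rangle=\tau\Big(\int\nabla\varphi\cdot\diff J[\mu^N_{t_l}]+\langle\varphi,\cR[\mu^N_{t_l}]\rangle\Big)+O_\varphi(\tau^2).
\]
The bracket is a uniformly continuous function of the measure on $\K$, so we may sum over $l$ and pass to the limit.
\end{proof}

\noindent The conclusion of Lemma \ref{lem:J}(i) also follows from \eqref{V2}, so either of \eqref{V2} and \eqref{V3} suffices for existence. We note that every solution takes values in some $\K$, and hence is Lipschitz continuous in time by Definition \ref{def:sol}.

\section{Proof of the main result in dimension \texorpdfstring{$d\geq2$}{at least two}}\label{sec:multi}

\noindent When one particle is moved, Lemmas \ref{lem:J}(ii) and \ref{lem:local} force the velocities of the others to change almost in the direction of its displacement. For $d\geq2$ this is a rigid condition: the velocities must be close to affine maps at every scale.

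\begin{lemma}[Rigidity]\label{lem:rigid}
Let $d\geq2$, and let $D$ be the ball $B(z,\varrho)$ with finitely many points, other than $z$, removed. Let $G_0,\dots,G_n:D\to\R^d$ satisfy $|G_0|\leq K$. Suppose that for all $x\neq y$ in $D$, with $e=\sgn(x-y)$ and $\Delta_j=G_j(x)-G_j(y)$,
\begin{equation}\label{eq:rigidhyp}
e\cdot\Delta_0+\sum_{j\geq1}|\Delta_j|\leq K|x-y|,\qquad\Big|\sum_{j\geq0}\Delta_j\Big|\leq K|x-y|.
\end{equation}
Then for every $r\in(0,\varrho]$ there are $\lambda_1,\dots,\lambda_n\geq0$ with sum $\Lambda\leq C/r$ such that, with $\lambda_0=-\Lambda$,
\begin{equation}\label{eq:rigid}
\sum_{j\geq0}|G_j(x)-G_j(z)-\lambda_j(x-z)|\leq C\sqrt{1+\Lambda}\;|x-z|\Big(1+\Big|\log\frac{|x-z|}r\Big|\Big)^2
\end{equation}
for $x\in D\setminus\{z\}$. In particular, $\sum_{j\geq0}|G_j(x)-G_j(z)|\leq C|x-z|^{1/2}$. The constants depend only on $K$ and $\varrho$.
\end{lemma}

\begin{proof}
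For $j\geq1$ put $q_j^{xy}=|\Delta_j|/|x-y|$, and let $\ell^{xy}=(1+\sum_{j\geq1}q_j^{xy})^{1/2}$. By \eqref{eq:rigidhyp},
\[
\sum_{j\geq1}q_j^{xy}\leq K+\frac{2K}{|x-y|},\qquad\sum_{j\geq1}(|\Delta_j|-e\cdot\Delta_j)\leq2K|x-y|.
\]
Since $\big|\Delta_j-|\Delta_j|e\big|^2=2|\Delta_j|(|\Delta_j|-e\cdot\Delta_j)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:parallel}
\sum_{j\geq1}|\Delta_j-q_j^{xy}(x-y)|\leq2\sqrt K\,\ell^{xy}|x-y|.
\end{equation}

Call $x,y\in D\setminus\{z\}$ neighbours if $|x-z|/|y-z|\in(1/3,3)$ and the angle between $x-z$ and $y-z$ lies in $(\pi/4,3\pi/4)$. For neighbours let $\bar\ell=\max\{\ell^{xy},\ell^{xz},\ell^{yz}\}$. The increments of $G_j$ around the triangle $xyz$ add up to zero, so \eqref{eq:parallel} yields
\[
\sum_{j\geq1}\big|(q_j^{xz}-q_j^{xy})(x-z)-(q_j^{yz}-q_j^{xy})(y-z)\big|\leq C\bar\ell\,|x-z|.
\]
By the conditions on the lengths and the angle,
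\[
\sum_{j\geq1}\big(|q_j^{xz}-q_j^{xy}|+|q_j^{yz}-q_j^{xy}|\big)\leq C\bar\ell.
\]
So the squares of $\ell^{xy},\ell^{xz},\ell^{yz}$ differ from $\bar\ell^2$ by at most $C\bar\ell$, and the numbers themselves differ from $\bar\ell$ by at most $C$. Therefore
\[
|\ell^{xz}-\ell^{yz}|\leq C,\qquad\sum_{j\geq1}|q_j^{xz}-q_j^{yz}|\leq C\ell^{yz}\qquad\text{for neighbours }x,y.
\]

Fix $y\in D$ with $|y-z|=r$ and set $\lambda_j=q_j^{yz}$, so that $\Lambda\leq C/r$ and $\ell^{yz}=\sqrt{1+\Lambda}$. Let $x\in D\setminus\{z\}$ and $L=1+|\log(|x-z|/r)|$. As $d\geq2$, we can join $y$ to $x$ by a chain of at most $CL$ successive neighbours. The removed points can be avoided because the conditions are open. Summing along the chain, we get
\[
\ell^{xz}\leq\ell^{yz}+CL,\qquad\sum_{j\geq1}|q_j^{xz}-\lambda_j|\leq CL(\ell^{yz}+L).
\]
Together with \eqref{eq:parallel} this bounds the terms $j\geq1$ in \eqref{eq:rigid}. The term $j=0$ is then bounded by the second inequality in \eqref{eq:rigidhyp}. The last claim follows from the case $r=\varrho$.
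\end{proof}

\begin{proposition}\label{prop:particles}
Let $d\geq2$. For all masses, all configurations $\bx,\by$, and all vectors $e_i$ with $|e_i|\leq1$ and $e_i\cdot(x_i-y_i)=|x_i-y_i|$,
\begin{align}
\sum_im_i\,e_i\cdot(b_i(\bx)-b_i(\by))&\leq C\sum_im_i|x_i-y_i|,\label{eq:diss}\\
\sum_im_i|b_i(\bx)-b_i(\by)|&\leq C\sum_im_i|x_i-y_i|^{1/2}.\label{eq:holder}
\end{align}
\end{proposition}

\begin{proof}
By convexity we may assume $|e_i|=1$.\\

\noindent\underline{Separated configurations.} Let $\bx,\by$ be separated. Particles $i$ and $j$ meet on the segment from $\by$ to a configuration $\bx'$ only if $x_i'-x_j'$ is a multiple of $y_i-y_j$. Since $d\geq2$, this happens only for a Lebesgue null set of $\bx'$. Choose $\bx^k$ outside this set with $|x_i^k-x_i-e_i/k|\leq k^{-2}$. Then $\sgn(x_i^k-y_i)\to e_i$, and Lemma \ref{lem:local} with \eqref{eq:cluster} gives \eqref{eq:diss}.

Now freeze all particles but the $i$-th. As functions of its position, let $G_0=b_i$ and let the remaining $G$'s be $m_jb_j/m_i$, $j\neq i$. By \eqref{eq:diss} and Lemma \ref{lem:J}(ii), they satisfy the hypotheses of Lemma \ref{lem:rigid} with $\varrho=2R$, away from the frozen particles. This proves \eqref{eq:holder} if $\bx$ and $\by$ differ in one particle. Moving the particles one by one, we get \eqref{eq:holder} whenever $x_i\neq y_j$ for $i\neq j$, and by continuity for all separated $\bx,\by$.\\

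\noindent\underline{Arbitrary configurations.} Let first all masses be equal. By \eqref{eq:holder}, the restriction of $(b_i)_i$ to separated configurations has a continuous extension $(\tilde b_i)_i$, which commutes with permutations of the particles. Hence $\tilde b_i(\bx)=\tilde b_j(\bx)$ if $x_i=x_j$, and \eqref{eq:cluster} shows that $\tilde b_i=b_i$. So $b_i$ is continuous everywhere. Both inequalities follow by approximating $\bx,\by$ with separated $\bx^k,\by^k$ such that $\sgn(x_i^k-y_i^k)\to e_i$.

Rational masses reduce to equal masses by repeating points. Finally, for fixed $\bx$ the vector $b_i(\bx)$ depends continuously on the masses by Lemma \ref{lem:J}(iii).
\end{proof}

\noindent We record two consequences for finitely supported $\mu,\nu\in\K$. Given a partial coupling $\pi=\sum_im_i\delta_{(x_i,y_i)}$, we apply Proposition \ref{prop:particles} to its marginals and use Lemma \ref{lem:J}(iii). This gives
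\begin{equation}\label{eq:coupling}
\begin{split}
\int\sgn(x-y)\cdot(b[\mu](x)-b[\nu](y))\diff\pi&\leq C\,\cC(\pi),\\
\int|b[\mu](x)-b[\nu](y)|\diff\pi&\leq C\,\cC(\pi)^{1/2}.
\end{split}
\end{equation}
Next, let $x,y$ be atoms of $\mu$. Exchanging two particles of the same small mass located at $x$ and $y$ does not change $\mu$, so Proposition \ref{prop:particles} gives
\begin{equation}\label{eq:pointwise}
(x-y)\cdot(b[\mu](x)-b[\mu](y))\leq C|x-y|^2,\qquad|b[\mu](x)-b[\mu](y)|\leq C|x-y|^{1/2}.
\end{equation}

\noindent For finitely supported $\zeta$ let $E_h\zeta=(x+hb[\zeta](x))_\#\zeta$. The next lemma compares an arbitrary solution with this deterministic step.

\begin{lemma}\label{lem:step}
Let $\nu_\bullet$ be a solution with values in $\K$, and let $\zeta\in\K$ be finitely supported. Then, for $0<h\leq1$ and $0\leq t\leq T-h$,
\[
\|\nu_{t+h}-E_h\zeta-h\cR[\zeta]\|\leq(1+Ch)\|\nu_t-\zeta\|+Ch^{3/2}.
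\]
\end{lemma}

\begin{proof}
Choose a finitely supported $\zeta'\in\K$ with $\|\zeta'-\nu_t\|\leq h^2$. As $\cR$ is Lipschitz continuous, it suffices to prove
\begin{align}
\|E_h\zeta-E_h\zeta'\|&\leq(1+Ch)\|\zeta-\zeta'\|+Ch^{3/2},\label{eq:step1}\\
\|\nu_{t+h}-E_h\zeta'-h\cR[\zeta']\|&\leq Ch^{3/2}.\label{eq:step2}
\end{align}

Let $\pi$ be optimal in \eqref{eq:duality} for $\zeta,\zeta'$. Put $x_h=x+hb[\zeta](x)$ and $y_h=y+hb[\zeta'](y)$. Then $\pi_h=(x_h,y_h)_\#\pi$ is a partial coupling of $E_h\zeta$ and $E_h\zeta'$, and by convexity of the norm
\[
\cC(\pi_h)\leq\cC(\pi)+h\int\sgn(x_h-y_h)\cdot(b[\zeta](x)-b[\zeta'](y))\diff\pi.
\]
The second inequality in \eqref{eq:coupling} gives $\int|b[\zeta](x)-b[E_h\zeta](x_h)|\diff\zeta\leq C\sqrt h$, and likewise for $\zeta'$. By the first one, the integral above is then at most $C\sqrt h+C\cC(\pi_h)$. Since $\cC(\pi_h)\leq\cC(\pi)+Ch$, we obtain \eqref{eq:step1}.

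By \eqref{eq:pointwise}, $b[\zeta']$ has a bounded extension to $\R^d$ with $\frac12$-H\"older norm at most $C$. Let $\beta$ be its mollification at scale $h$. It differs from the extension by at most $C\sqrt h$, and $|\nabla\beta|\leq Ch^{-1/2}$. For smooth $\varphi$ and finitely supported $\nu\in\K$, \eqref{eq:duality} and \eqref{eq:coupling} give
\begin{equation}\label{eq:beta}
\Big|\int\nabla\varphi\cdot\diff(J[\nu]-\beta\nu)\Big|\leq C\|\nabla\varphi\|_\infty\big(\|\nu-\zeta'\|^{1/2}+\sqrt h\big).
\end{equation}
By Lemma \ref{lem:J}(i) this extends to all $\nu\in\K$. Let $\psi$ be smooth with $\|\psi\|_{BL}\leq1$, and put $\varphi_r(x)=\psi(x+(t+h-r)\beta(x))$ for $r\in[t,t+h]$. Then
\[
|\nabla\varphi_r|\leq C,\qquad|\varphi_r-\psi|\leq Ch,\qquad|\partial_r\varphi_r+\beta\cdot\nabla\varphi_r|\leq C\sqrt h.
\]
We use $\varphi_r$ as a time-dependent test function. Since $\|\nu_r-\zeta'\|\leq Ch$, \eqref{eq:beta} gives
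\begin{align*}
\langle\psi,\nu_{t+h}\rangle&=\langle\varphi_t,\nu_t\rangle+\int_t^{t+h}\langle\varphi_r,\cR[\nu_r]\rangle\diff r+O(h^{3/2})\\
&=\langle\psi,E_h\zeta'+h\cR[\zeta']\rangle+O(h^{3/2}).
\end{align*}
This proves \eqref{eq:step2}.
\end{proof}

\noindent Unlike $E_\tau$, the scheme \eqref{eq:scheme} spreads each atom into a cloud, whose width will be shown to be $O(\sqrt\tau)$. The following lemma controls the effect of this spreading on the velocities. It rests on the fact that in \eqref{eq:rigid} a nonlinearity of size $\sqrt\Lambda$ comes with a contraction of the cloud at rate $\Lambda$. Put $\rho(\xi)=\sqrt{\tau+|\xi|^2}$.

\begin{lemma}\label{lem:clouds}
Let $\mu=\sum_aw_ap_a\in\K$ be a finite sum, where $w_a>0$ and the $p_a$ are finitely supported probability measures. Let $X_a$ have law $p_a$, and set $z_a=\E X_a$, $\xi_a=X_a-z_a$, $\bar b_a=\E\,b[\mu](X_a)$ and $\zeta=\sum_aw_a\delta_{z_a}$. If $\E|\xi_a|^2\leq C_1\tau$ for all $a$, then, with $C$ depending also on $C_1$,
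\[
\sum_aw_a\big|\bar b_a-b[\zeta](z_a)\big|+\sum_aw_a\,\E\big[\nabla\rho(\xi_a)\cdot(b[\mu](X_a)-\bar b_a)\big]\leq C\sqrt\tau.
\]
\end{lemma}

\begin{proof}
Let $P_a(x)=\nabla\rho(x-z_a)-\E\nabla\rho(\xi_a)+\sgn(\bar b_a-b[\zeta](z_a))$. Then $|P_a|\leq3$, and the left-hand side equals
\begin{equation}\label{eq:target}
\sum_aw_a\,\E\big[P_a(X_a)\cdot(b[\mu](X_a)-b[\zeta](z_a))\big].
\end{equation}
Replace each index $a$ by $n$ particles of mass $w_a/n$, with independent positions of law $p_a$. We number all particles by $i$ and write $m_i,X_i,z_i,P_i$ accordingly, as well as $\mathbf X=(X_i)_i$ and $\bz=(z_i)_i$. Then $\mu_\bz=\zeta$. Since the supports are finite, the law of large numbers shows that $\mu_{\mathbf X}\to\mu$ in total variation, in probability, as $n\to\infty$; the same holds for each $a$ separately. By Lemma \ref{lem:J}(iii) and bounded convergence, \eqref{eq:target} is the limit of
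\[
\E\sum_jm_jP_j(X_j)\cdot(b_j(\mathbf X)-b_j(\bz)).
\]
As in Lindeberg's method, we pass from $\bz$ to $\mathbf X$ in the argument of $b_j$ one particle at a time. It suffices to show that moving particle $i$ contributes at most $Cm_i\sqrt\tau$.

Condition on all $X_j$ with $j\neq i$. Let $\xi=X_i-z_i$ and $r=(\E|\xi|^{4/3})^{3/4}$, where we may assume $r>0$. By Proposition \ref{prop:particles} and Lemma \ref{lem:J}(ii), Lemma \ref{lem:rigid} applies on the whole ball $B(z_i,2R)$ to $G_0=b_i$ and $m_jb_j/m_i$, $j\neq i$, as functions of the position of particle $i$. We use it at scale $r$. Since $\E\xi=0$, the linear terms with $j\neq i$ have zero expectation, and the one of particle $i$ gives
\[
-\Lambda\,\E[P_i(X_i)\cdot\xi]=-\Lambda\,\E\frac{|\xi|^2}{\rho(\xi)}.
\]
As $y(1+|\log y|)^2\leq C(1+y^{4/3})$ for $y>0$, the expectation of the right-hand side of \eqref{eq:rigid} is at most $Cr\sqrt{1+\Lambda}$. By H\"older's inequality,
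\[
r^2\leq\big(\E\rho(\xi)^2\big)^{1/2}\,\E\frac{|\xi|^2}{\rho(\xi)}\leq C\sqrt\tau\;\E\frac{|\xi|^2}{\rho(\xi)}.
\]
Hence the contribution of particle $i$ is at most
\[
m_i\Big(-\frac{\Lambda r^2}{C\sqrt\tau}+Cr\sqrt\Lambda+Cr\Big)\leq Cm_i\sqrt\tau,
\]
by Young's inequality and $r\leq C\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
A solution exists by Proposition \ref{prop:existence}. We prove the error bound for an arbitrary solution $\nu_\bullet$ with $\nu_0=\mu_0$, which also gives uniqueness. Let $\K$ contain $\nu_t$ and $\mu_t^N$ for all $t$ and $N$.\\

\noindent\underline{Decomposition into clouds.} Each atom of $\mu_0^N$ and each atom added by the source starts a cloud, so that $\mu^N_{t_l}=\sum_aw_ap_a$. A cloud $wp$ evolves as follows. Let $(X,v)$ have law $p(\diff x)\gamma_x(\diff v)$, where $\gamma$, $b$ and $c$ are evaluated at $\mu^N_{t_l}$, and let $X'=X+\tau\lfloor v\rfloor$. The new mass is $w'=w\,\E e^{\tau c(X)}$, and the new law is given by
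\[
\langle\psi,p'\rangle=\E[\theta\,\psi(X')],\qquad\theta=e^{\tau c(X)}/\E e^{\tau c(X)}=1+O(\tau).
\]
We use the notation of Lemma \ref{lem:clouds}. If $\tilde X$ is an independent copy of $X$, then by \eqref{eq:pointwise}
\[
\E[\xi\cdot(v-\bar b)]=\tfrac12\E\big[(X-\tilde X)\cdot(b(X)-b(\tilde X))\big]\leq C\,\E|\xi|^2.
\]
So the variance of $p'$ is at most
\[
\E\big[\theta|X'-z-\tau\bar b|^2\big]\leq(1+C\tau)\,\E|\xi+\tau(v-\bar b)|^2+C\tau^2\leq(1+C\tau)\,\E|\xi|^2+C\tau^2.
\]
Clouds start with variance zero, so all variances are at most $C_1\tau$ up to time $T$. Consequently $\E[\theta\xi]=\E[(\theta-1)\xi]=O(\tau^{3/2})$, and the new centre $z'$ satisfies
\begin{equation}\label{eq:centre}
z'=z+\tau\bar b+O(\tau^{3/2}),\qquad X'-z'=\xi+\tau(v-\bar b)+O(\tau^{3/2}).
\end{equation}

\noindent\underline{Motion of the centres.} At time $t_l$ put
\[
\zeta_l=\sum_aw_a\delta_{z_a},\qquad D_l=\sum_aw_a|\bar b_a-b[\zeta_l](z_a)|,\qquad H_l=\sum_aw_a\E\rho(\xi_a).
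\]
Then $\|\mu^N_{t_l}-\zeta_l\|\leq H_l\leq C\sqrt\tau$. The growth factors and the new clouds contribute $O(\tau^{3/2})$ to $H_{l+1}-H_l$. Using \eqref{eq:centre}, $|\nabla^2\rho|\leq\tau^{-1/2}$ and then Lemma \ref{lem:clouds}, we obtain
\[
H_{l+1}-H_l\leq\tau\sum_aw_a\E\big[\nabla\rho(\xi_a)\cdot(b(X_a)-\bar b_a)\big]+C\tau^{3/2}\leq-\tau D_l+C\tau^{3/2}.
\]
Hence $\tau\sum_lD_l\leq C\sqrt\tau$. Moreover, $w'=w(1+\tau c(z,\zeta_l)+O(\tau^{3/2}))$ and $\|\mathcal As[\mu^N_{t_l}]-s[\zeta_l]\|\leq C\sqrt\tau$. With \eqref{eq:centre} this gives
\[
\|\zeta_{l+1}-E_\tau\zeta_l-\tau\cR[\zeta_l]\|\leq\tau D_l+C\tau^{3/2}.
\]

\noindent\underline{Conclusion.} By Lemma \ref{lem:step},
\[
\|\nu_{t_{l+1}}-\zeta_{l+1}\|\leq(1+C\tau)\|\nu_{t_l}-\zeta_l\|+\tau D_l+C\tau^{3/2}.
\]
Since $\zeta_0=\mu_0^N$, the discrete Gronwall inequality gives $\|\nu_{t_l}-\zeta_l\|\leq C\sqrt\tau$, and so $\|\nu_{t_l}-\mu^N_{t_l}\|\leq C\sqrt\tau$. Lipschitz continuity in time extends the bound to all $t\in[0,T]$.
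\end{proof}

\section{Proof of the main result in dimension \texorpdfstring{$d=1$}{one}}\label{sec:one}

\noindent On the line particles cannot pass each other, and we use their order instead. Fix $\K=\K(R,\bar m)$ and $R'\geq R+3$, and let $I=(-R',R')$. For signed measures $\sigma$ supported in $[-R'+1,R'-1]$, integration by parts gives
\begin{equation}\label{eq:equiv}
\tfrac12\|\sigma\|\leq\|u_\sigma\|_{L^1(I)}\leq2R'\|\sigma\|.
\end{equation}
We extend quantile functions by $X_\mu=R'$ on $[|\mu|,\infty)$, so that $\|X_\mu-X_\nu\|_{L^1(0,\infty)}=\|u_\mu-u_\nu\|_{L^1(I)}$.

\begin{lemma}\label{lem:move}
Let $\by$ and $\bx$ be strictly increasing configurations which differ only in $x_i=y_i+\xi$, $\xi>0$. Put $\Delta_j=m_j(b_j(\bx)-b_j(\by))$ and $d_j=\operatorname{dist}(y_j,[y_i,x_i])$. Then
\[
\Big|\sum_j\Delta_j\Big|+\sum_{j\neq i}\Delta_j^-\leq Cm_i\xi,\qquad\sum_{j:\,d_j>r}\Delta_j^+\leq\frac{Cm_i\xi}{\xi+r}\quad\text{for all }r>0.
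\]
\end{lemma}

\begin{proof}
The bound on $\sum_j\Delta_j$ is Lemma \ref{lem:J}(ii). Let $\phi_j$, $j\neq i$, be nondecreasing and $1$-Lipschitz. We apply Lemma \ref{lem:local} with the functions $v-2\phi_j(v)$ for $j\neq i$ and with $v$ for $j=i$. Together with the bound on $\sum_j\Delta_j$ this gives
\begin{equation}\label{eq:order}
\sum_{j\neq i}m_j\langle\phi_j,\gamma_j(\bx)-\gamma_j(\by)\rangle\geq-Cm_i\xi.
\end{equation}
Choosing each $\phi_j$ to be $0$ or the identity, we get the bound on $\sum_{j\neq i}\Delta_j^-$. As $|\Delta_i|\leq2Mm_i$, it follows that $\sum_{j\neq i}\Delta_j^+\leq Cm_i$. This is the last claim for $r\leq\xi$, and for $r>2R$ the sum is empty.

Let $\xi<r\leq2R$ and $h=r\min\{h_0/(2R),1/(2M)\}$. We test \eqref{V3} with
\[
\psi(z)=(z-x_i-r/2)^+-(y_i-r/2-z)^+,
\]
truncated outside the supports. Particle $i$ does not contribute, so with $\phi_j(v)=\psi(y_j+hv)/h$ we find
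\[
\sum_{j\neq i}m_j\langle\phi_j,\gamma_j(\bx)-\gamma_j(\by)\rangle\leq Cm_i\xi/r.
\]
The terms with $d_j>r$ equal $\Delta_j$, and the sum of the others is at least $-Cm_i\xi$ by \eqref{eq:order}. Adding the bound on the negative parts completes the proof.
\end{proof}

\begin{lemma}[Properties of the flux]\label{lem:flux}
Let $\mu\in\K$.
\begin{itemize}
\item[(i)] The limit in \eqref{eq:flux} exists. The function $f[\mu]$ is $M$-Lipschitz and constant on $[|\mu|,\infty)$, and $f[\mu]\circ u_\mu=u_{J[\mu]}$.
\item[(ii)] For every $k$, the map $\nu\mapsto f[\nu](k)$ is upper semicontinuous on $\K$.
\item[(iii)] There are measures $\mu^n\to\mu$, supported in $[-R-1,R+1]$ and consisting of atoms of mass exactly $1/n$, such that $S[\mu^n]\to f[\mu]$ uniformly. In particular, $S[\mu^n]'\to f[\mu]'$ weakly$^*$ in $L^\infty(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $k\geq0$ \emph{regular} for $\mu$ if it lies in none of the intervals $(u_\mu(x-),u_\mu(x))$. We first establish two facts about regular levels.\\

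\noindent\underline{Continuity.} If $k$ is regular for $\mu$, then $\nu\mapsto S[\nu](k)$ is continuous at $\mu$. Indeed, let $\nu\to\mu$. On the line every smooth function is a derivative, so $J[\nu]\to J[\mu]$ narrowly by Lemma \ref{lem:J}(i). Since $-M\nu\leq J[\nu]\leq M\nu$, at every point $x$ which is not an atom of $\mu$ we have $u_\nu(x)\to u_\mu(x)$ and
\[
S[\nu](u_\nu(x))=u_{J[\nu]}(x)\to u_{J[\mu]}(x)=S[\mu](u_\mu(x)).
\]
Every regular $k\leq|\mu|$ is a limit of such values $u_\mu(x)$. The claim follows because $S[\nu]$ is $M$-Lipschitz and constant on $[|\nu|,\infty)$.\\

\noindent\underline{Monotonicity.} Let $k$ be regular for $\mu$. Let $\tilde\mu$ have the same mass and quantile function $X_\mu+\omega$, where $\omega:(0,|\mu|)\to[0,1]$ is a nondecreasing step function vanishing on $(0,k)$. Then $k$ is regular for $\tilde\mu$, and
\begin{equation}\label{eq:mono}
S[\tilde\mu](k)\geq S[\mu](k)-C\|\omega\|_\infty.
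\end{equation}
Suppose first that $\mu$ is finitely supported and that the jump points of $\omega$ are regular for it. We move the atoms one at a time, starting from the right, and \eqref{eq:mono} follows from the bound on $\sum_{j\neq i}\Delta_j^-$ in Lemma \ref{lem:move}. The general case follows by approximation and the continuity just proved.\\

\noindent\underline{Existence and semicontinuity.} The level $k$ is regular for $\mu^{k,r}$. By \eqref{eq:mono}, $r\mapsto S[\mu^{k,r}](k)+Cr$ is nondecreasing on $(0,1]$. So the limit exists, and
\begin{equation}\label{eq:inf}
f[\mu](k)=\inf_{0<r\leq1}\big(S[\mu^{k,r}](k)+Cr\big).
\end{equation}
This is an infimum of continuous functions of $\mu$, which proves (ii). By continuity we also have $f[\mu](k)=S[\mu](k)$ for regular $k$, in particular for $k=u_\mu(x)$ and for $k\geq|\mu|$.\\

\noindent\underline{Approximation.} Fix $\varepsilon>0$ and $0=k_0<\dots<k_p=|\mu|$. We choose small numbers $r_{p-1},\dots,r_1>0$, in this order, and let $\nu_i$ have quantile function $X_\mu+\sum_{j\geq i}r_j\one_{(k_j,\infty)}$ on $(0,|\mu|)$. By \eqref{eq:mono}, applied to $\mu^{k_i,r_i}$, and by \eqref{eq:inf},
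\[
S[\nu_i](k_i)\geq f[\mu](k_i)-C\sum_{j\geq i}r_j.
\]
As $k_i$ is regular for $\nu_i$, the later numbers $r_{i-1},\dots,r_1$ can be taken so small that $S[\nu_1](k_i)$ is as close to $S[\nu_i](k_i)$ as we wish. On the other hand, all $k_i$ are regular for $\nu_1$, so $S[\nu_1](k_i)=f[\nu_1](k_i)$ is bounded above by means of (ii). At $k_0$ and $k_p$ we simply use continuity. We obtain $\nu_1$ arbitrarily close to $\mu$ with
\[
|S[\nu_1](k_i)-f[\mu](k_i)|<\varepsilon,\qquad i=0,\dots,p.
\]
Since $\varepsilon$ and the partition are arbitrary, $f[\mu]$ is $M$-Lipschitz. By continuity, these inequalities persist in a neighbourhood of $\nu_1$. For all large $n$ this neighbourhood contains a measure consisting of atoms of mass $1/n$. Letting $\varepsilon$ and the mesh of the partition tend to zero, we get (iii) by a diagonal argument.
\end{proof}

\noindent The next estimate takes the place of \eqref{eq:coupling}.

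\begin{lemma}\label{lem:key}
Let $L\geq1$, and let $p:\R\to[-1,1]$ be odd, nondecreasing and Lipschitz continuous with $p'(z)\leq1/(L|z|)$. Then, for $\mu,\nu\in\K$ and with $C$ independent of $p$ and $L$,
\[
\int_0^\infty p(X_\mu-X_\nu)\,\big(f[\mu]'-f[\nu]'\big)\diff k\leq C\|\mu-\nu\|+\frac CL.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flux}(iii) it suffices to prove this with $S$ in place of $f$, for measures consisting of atoms of mass $1/n$. By Lemma \ref{lem:J}(iii), deleting the surplus rightmost atoms of the heavier measure changes the integral by at most $C\big||\mu|-|\nu|\big|$. So we have to show, for strictly increasing $\bx,\by$ and with $\xi_j=x_j-y_j$, $p_j=p(\xi_j)$, that
\begin{equation}\label{eq:keydiscrete}
\sum_jm_jp_j(b_j(\bx)-b_j(\by))\leq C\sum_im_i\Big(|\xi_i|+\frac1L\Big).
\end{equation}
Let $z_j=\max\{x_j,y_j\}$. We pass from $\by$ to $\bz$ by moving the particles with $\xi_i>0$ one at a time, starting from the right. All intermediate configurations are strictly increasing. Consider the move of particle $i$, with $\Delta_j$ and $d_j$ as in Lemma \ref{lem:move}. For $j>i$ we have $\xi_j-\xi_i\leq x_j-x_i\leq z_j-x_i=d_j$. For $j<i$ we have $\xi_j-\xi_i\leq y_i-y_j=d_j$. Hence
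\[
p_j-p_i\leq p(\xi_i+d_j)-p(\xi_i)\leq\frac1L\int_0^{d_j}\frac{\diff r}{\xi_i+r},
\]
and Lemma \ref{lem:move} gives
\begin{align*}
\sum_jp_j\Delta_j&=p_i\sum_j\Delta_j+\sum_{j\neq i}(p_j-p_i)\Delta_j\\
&\leq Cm_i\xi_i+\frac1L\int_0^\infty\frac{Cm_i\xi_i}{(\xi_i+r)^2}\diff r=Cm_i\Big(\xi_i+\frac1L\Big).
\end{align*}
Summing over $i$, we see that $\sum_jm_jp_j(b_j(\bz)-b_j(\by))$ is bounded by the right-hand side of \eqref{eq:keydiscrete}. Exchanging $\bx$ and $\by$ gives the same bound for $\sum_jm_jp_j(b_j(\bx)-b_j(\bz))$, because $p$ is odd.
\end{proof}

\noindent We now put the entropy condition in an integrated form. Call $a:\R\times[0,\infty)\to\R$ \textbf{admissible} if it is bounded, continuous and nondecreasing in the second variable, and set
\begin{align*}
\Phi_a(\mu)&=\int_I\int_0^{u_\mu(x)}a(x,k)\diff k\diff x=\int_0^{|\mu|}\int_{X_\mu(k)}^{R'}a(x,k)\diff x\diff k,\\
\cD_a(\mu)&=-\int_0^{|\mu|}a(X_\mu(k),k)\,f[\mu]'(k)\diff k+\int_Ia(x,u_\mu(x))\,g[\mu](x)\diff x.
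\end{align*}
For a solution $\nu_\bullet$ with values in $\K$, consider the inequality
\begin{equation}\label{eq:E}
\Phi_a(\nu_t)-\Phi_a(\nu_{t'})\leq\int_{t'}^t\cD_a(\nu_r)\diff r,\qquad0\leq t'\leq t\leq T.
\end{equation}
Let $a=\varphi(x)\eta'(k)$ with $0\leq\varphi\in C_c^\infty(I)$ and $\eta\in C^2$ convex; only the values of $\eta$ on $[0,\bar m]$ matter here. By Fubini's theorem the first term of $\cD_a(\nu_r)$ equals $\int\varphi'q_r(u_{\nu_r})\diff x$. So Definition \ref{def:entropy} is equivalent to \eqref{eq:E} for all such $a$ and all $R'$. An entropy solution then satisfies \eqref{eq:E} for every admissible $a$. Indeed, by dominated convergence we may assume that $a$ vanishes for $x$ near $\partial I$. A partition of unity in $x$ and mollification in $k$ approximate such an $a$ uniformly on $I\times[0,\bar m]$ by finite sums of the above products.

\begin{lemma}\label{lem:discrete}
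For admissible Lipschitz continuous $a$ and large $N$,
\[
\Phi_a(\mu^N_{t_{l+1}})-\Phi_a(\mu^N_{t_l})\leq\tau\cD_a(\mu^N_{t_l})+C\tau^2\|a\|_{BL}.
\]
\end{lemma}

\begin{proof}
For a measure $\mu$ let $\chi(x,k)=\gamma^\mu_{X_\mu(k)}(\{v:X_\mu(k)+\tau v\leq x\})$. Then $0\leq\chi\leq1$ and $\int_0^{|\mu|}\chi(x,k)\diff k=u_{F_\tau\mu}(x)$. Since $a$ is nondecreasing in $k$, we get, as for Brenier's transport-collapse operator \cite{B},
\begin{align*}
\Phi_a(F_\tau\mu)&\leq\int_I\int_0^{|\mu|}a\chi\diff k\diff x\\
&\leq\Phi_a(\mu)-\tau\int_0^{|\mu|}a(X_\mu(k),k)\,S[\mu]'(k)\diff k+C\tau^2\|a\|_{BL}.
\end{align*}
We apply this to the sequence from Lemma \ref{lem:flux}(iii). As $F_\tau$ and $\Phi_a$ are continuous, the resulting bound on $\Phi_a(F_\tau\mu)$ also holds with $f[\mu]'$ in place of $S[\mu]'$.

Now let $\mu=\mu^N_{t_l}$ and $\mu'=\mu^N_{t_{l+1}}$. Again by monotonicity of $a$,
\[
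\Phi_a(\mu')-\Phi_a(F_\tau\mu)\leq\int_Ia(x,u_{\mu'})\,(u_{\mu'}-u_{F_\tau\mu})\diff x.
\]
By \eqref{eq:consistency} and \eqref{eq:equiv}, $u_{\mu'}-u_{F_\tau\mu}=\tau g[\mu]+O(\tau^2)$ and $u_{\mu'}=u_\mu+O(\tau)$ in $L^1(I)$. Since $g[\mu]$ is bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
\underline{Existence.} Let $a=\varphi(x)\eta'(k)$ be as above. Integrating by parts in the definition of $q$ and using Lemma \ref{lem:flux}(i), we can write the first term of $\cD_a(\mu)$ as
\[
\int_I\varphi'\,\eta'(u_\mu)\,u_{J[\mu]}\diff x+\int_0^{|\mu|}\varphi(X_\mu(k))\,\eta''(k)\,f[\mu](k)\diff k.
\]
The first integral is continuous on $\K$, and so is the term of $\cD_a$ containing $g$. The second integral is upper semicontinuous by Lemma \ref{lem:flux}(ii) and Fatou's lemma, because $\varphi\eta''\geq0$. Thus $\cD_a$ is bounded and upper semicontinuous. Summing Lemma \ref{lem:discrete} over $l$ and using Fatou's lemma in time, we obtain \eqref{eq:E} for any limit from Proposition \ref{prop:existence}. Such a limit is therefore an entropy solution.\\

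\noindent\underline{Doubling of variables.} We may assume that $N$ is large. Put
\[
L=\tfrac14\log N,\qquad\kappa(z)=\frac{\one_{\{\tau^{1/4}<|z|<1\}}}{2L|z|},\qquad p(z)=2\int_0^z\kappa,\qquad\eta(z)=\sqrt{z^2+\tau}.
\]
Then $\int\kappa=1$ and $\int|z|\kappa\leq1/L$. The supremum and the total variation of $\kappa$ are at most $C\tau^{-1/4}$, and $p$ satisfies the hypotheses of Lemma \ref{lem:key}. For $\mu,\nu\in\K$ define
\begin{align*}
\cT(\mu,\nu)&=\int_I\int_I\eta(u_\mu(x)-u_\nu(y))\,\kappa(x-y)\diff y\diff x,\\
a_\nu(x,k)&=\int_I\eta'(k-u_\nu(y))\,\kappa(x-y)\diff y.
\end{align*}
The functional $\cT$ is symmetric, $a_\nu$ is admissible, and $\cT(\cdot,\nu)-\Phi_{a_\nu}$ is constant. Since the distribution functions have variation at most $\bar m$,
\begin{equation}\label{eq:T}
\big|\cT(\mu,\nu)-\|u_\mu-u_\nu\|_{L^1(I)}\big|\leq C/L.
\end{equation}
From $|\eta'|\leq1$ and $\eta''\leq\tau^{-1/2}$ we also have
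\begin{equation}\label{eq:a}
\|a_\nu\|_{BL}\leq C\tau^{-1/2},\qquad\|a_\nu-a_{\nu'}\|_\infty\leq C\tau^{-3/4}\|\nu-\nu'\|.
\end{equation}
We claim that
\begin{equation}\label{eq:DD}
\cD_{a_\nu}(\mu)+\cD_{a_\mu}(\nu)\leq C\|\mu-\nu\|+C/L.
\end{equation}
For almost all $(y,k)\in I\times(0,\infty)$ we have $\sgn(k-u_\nu(y))=\sgn(X_\nu(k)-y)$. Hence, if $\eta'$ is replaced by $\sgn$ in the definition of $a_\nu$, the result for $|x|\leq R$ is $-p(x-X_\nu(k))$. As $\|\eta'-\sgn\|_{L^1}=2\sqrt\tau$,
\[
\int_0^\infty\sup_{|x|\leq R}|a_\nu(x,k)+p(x-X_\nu(k))|\diff k\leq C\tau^{1/4}.
\]
So the two flux terms in \eqref{eq:DD} add up to the integral in Lemma \ref{lem:key}, with an error $O(\tau^{1/4})$. The two remaining terms add up to
\[
\int_I\int_I\eta'(u_\mu(x)-u_\nu(y))\big(g[\mu](x)-g[\nu](y)\big)\kappa(x-y)\diff y\diff x.
\]
Since the variation of $g[\nu]$ is bounded, this is at most $\|g[\mu]-g[\nu]\|_{L^1(I)}+C/L\leq C\|\mu-\nu\|+C/L$. This proves \eqref{eq:DD}.\\

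\noindent\underline{Error bound and uniqueness.} Let $\nu_\bullet$ be any entropy solution with $\nu_0=\mu_0$, and let $\K$ contain all $\nu_t$ and $\mu_t^N$. Write $\mu=\mu^N_{t_l}$ and $\cT_l=\cT(\mu^N_{t_l},\nu_{t_l})$. We apply Lemma \ref{lem:discrete} with $a=a_{\nu_{t_{l+1}}}$ and \eqref{eq:E} with $a=a_\mu$. By \eqref{eq:a}, replacing $a_{\nu_{t_{l+1}}}$ with $a_{\nu_t}$ for $t\in[t_l,t_{l+1}]$ changes $\cD_a(\mu)$ by $O(\tau^{1/4})$. Therefore
\[
\cT_{l+1}-\cT_l\leq\int_{t_l}^{t_{l+1}}\big(\cD_{a_{\nu_t}}(\mu)+\cD_{a_\mu}(\nu_t)\big)\diff t+C\tau^{5/4}\leq C\tau\Big(\cT_l+\frac1L\Big),
\]
where we used \eqref{eq:DD}, \eqref{eq:equiv} and \eqref{eq:T}. Since $\cT_0\leq C/L$, we get $\cT_l\leq C/L$ for all $l$. Hence $\|\mu_t^N-\nu_t\|\leq C/\log N$ on $[0,T]$. In particular, $\nu_\bullet$ is unique.
\end{proof}

\section{Lipschitz semigroup and optimality of the results}\label{sec:sharp}

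\begin{proof}[Proof of Corollary \ref{cor:semigroup}]
A time shift of a solution is a solution, and likewise for entropy solutions, so uniqueness gives the semigroup property. Being the limit of the scheme, the solution lies in the set $\K$ of Section \ref{sec:construction}. This gives the stated dependence of the constants and the Lipschitz bound in time. By \eqref{V3} and \eqref{eq:consistency}, for large $N$,
\[
\|\mu^N_{t_{l+1}}-\nu^N_{t_{l+1}}\|\leq(1+C\tau)\|\mu^N_{t_l}-\nu^N_{t_l}\|+C\tau^2.
\]
As in \cite[Section 6]{DGMS}, we iterate and let $N\to\infty$.
\end{proof}

\noindent The one-dimensional example for Theorem \ref{thm:sharp} is built from Piccoli's field \cite{P}, which moves the two halves of a measure in opposite directions. We let it act at all scales around the origin.

\begin{example}\label{ex:log}
For $\mu\in\M^+(\R)$ let $\mu^{\mathrm{left}}$ be the leftmost part of $\mu$ of mass $|\mu|/2$, and let $P_0[\mu]=\mu-2\mu^{\mathrm{left}}$. For $a\neq0$ let $I_a=(\alpha,\beta]$ be the interval with endpoints $a$ and $2a$. Define
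\[
P[\mu]=\int_\R P_0[\mu|_{I_a}]\frac{\diff a}{|a|},\qquad V[\mu]=\frac12\Big(\mu+\frac{\sgn v}4P[\mu]\Big)(\diff x)\,\one_{[-1,1]}(v)\diff v.
\]
For every $x\neq0$ we have
\begin{equation}\label{eq:log2}
\int_\R\one_{I_a}(x)\frac{\diff a}{|a|}=\log2,
\end{equation}
and no $I_a$ contains $0$. Hence $-\mu\leq P[\mu]\leq\mu$. So $V$ is an MVF satisfying \eqref{V1}, with $J[\mu]=P[\mu]/8$ and $J[\mu](\R)=0$.
\end{example}

\begin{lemma}\label{lem:example}
The MVF of Example \ref{ex:log} satisfies \eqref{V2}, and it satisfies \eqref{V3} for all $h>0$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:Q}
u_{P[\mu]}(y)=-\int_\R\one_{I_a}(y)\min\{u_\mu(y)-u_\mu(\alpha),\,u_\mu(\beta)-u_\mu(y)\}\frac{\diff a}{|a|}.
\end{equation}
For measures supported in $[-R,R]$ only $|a|\leq R$ contributes. Using \eqref{eq:log2} and the fact that $I_a$ has length $|a|$, we get $\|u_{P[\mu]}-u_{P[\nu]}\|_{L^1(\R)}\leq C\|u_\mu-u_\nu\|_{L^1(-2R,2R)}$. So $P$ is Lipschitz continuous in the flat norm on such measures, and \eqref{V2} follows.\\

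\noindent\underline{Monotonicity.} We claim that $w=u_\nu-u_\mu\geq0$ implies $u_{F_h\nu}\geq u_{F_h\mu}$. Fix $z$, and let $\vartheta(y)=(h-|y-z|)^+$ and $\bar w=w\one_{(z-h,z+h)}$. By the definition of $V$,
\begin{equation}\label{eq:tent}
2h\,(u_{F_h\nu}-u_{F_h\mu})(z)=\int\bar w\diff y+\frac14\int\vartheta'\,(u_{P[\nu]}-u_{P[\mu]})\diff y.
\end{equation}
We differentiate \eqref{eq:Q} along $u_\mu+\lambda w$, $\lambda\in[0,1]$. For each $a$ and $\lambda$ there is $y_*\in[\alpha,\beta]$ such that the minimum is given by its first entry for $y<y_*$ and by its second entry for $y>y_*$. Thus the contribution of $I_a$ to the last integral in \eqref{eq:tent} is the average over $\lambda$ of
\[
-\int_\alpha^{y_*}\vartheta'w\diff y+\int_{y_*}^\beta\vartheta'w\diff y+w(\alpha)\big(\vartheta(y_*)-\vartheta(\alpha)\big)+w(\beta)\big(\vartheta(y_*)-\vartheta(\beta)\big).
\]
The function $\vartheta$ is nonnegative, $1$-Lipschitz and zero outside $(z-h,z+h)$. So this expression is at least $-\int_{I_a}\bar w\diff y-|a|(\bar w(a)+\bar w(2a))$. Its integral with respect to $\diff a/|a|$ is at least $-(\log2+\frac32)\int\bar w\diff y$, and \eqref{eq:tent} is nonnegative.\\

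\noindent\underline{Equal masses.} The map $F_h$ preserves mass and first moment. We follow Crandall and Tartar \cite{CT}. If $|\mu|=|\nu|$, let $\sigma_+$ and $\sigma_-$ have distribution functions $\max\{u_\mu,u_\nu\}$ and $\min\{u_\mu,u_\nu\}$. By monotonicity,
\begin{equation}\label{eq:W1}
\|F_h\mu-F_h\nu\|\leq\int(u_{F_h\sigma_+}-u_{F_h\sigma_-})\diff x=\int(u_{\sigma_+}-u_{\sigma_-})\diff x=W_1(\mu,\nu),
\end{equation}
where $W_1$ is the Wasserstein distance.\\

\noindent\underline{Different masses.} Let $\tilde\mu\leq\mu$ and $\varepsilon=|\mu|-|\tilde\mu|$. Both $\mu^{\mathrm{left}}$ and $\tilde\mu^{\mathrm{left}}$ are dominated by the leftmost part of $\mu$ of mass $|\tilde\mu|/2+\varepsilon$. Hence $\|P_0[\mu]-P_0[\tilde\mu]\|_{TV}\leq4\varepsilon$. Applying this in each $I_a$ and using \eqref{eq:log2}, we get $\|V[\mu]-V[\tilde\mu]\|_{TV}\leq2\varepsilon$. For $\|\psi\|_{BL}\leq1$ it follows that
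\[
\langle\psi,F_h\mu-F_h\tilde\mu\rangle\leq\varepsilon+\int(\psi(x+hv)-\psi(x))\diff(V[\mu]-V[\tilde\mu])\leq(1+2h)\varepsilon.
\]
For arbitrary $\mu,\nu$ we combine this bound with \eqref{eq:W1}, applied to the marginals of an optimal partial coupling in \eqref{eq:duality}. This gives \eqref{V3} with $C_H=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\underline{The case $d\geq2$.} Let $V[\mu]=\mu\otimes\frac12(\delta_{e_1}+\delta_{-e_1})$, where $e_1$ is the first basis vector. The three conditions clearly hold, and the solution is $\mu_t=\delta_0$. The measure $\mu_1^N$ is the law of $Z_Ne_1/N$, where $Z_N$ is a sum of $N$ independent symmetric signs. Hence $\|\mu_1^N-\delta_0\|\geq\E|Z_N|/N\geq c_0/\sqrt N$.\\

\noindent\underline{The case $d=1$.} Take $V$ from Example \ref{ex:log}. Since $P[\delta_x]=0$, every Dirac mass is a stationary solution. From \eqref{eq:flux} we compute, for $0\leq k\leq1$,
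\[
f[\delta_0](k)=0,\qquad f[\delta_1](k)=-\tfrac{\log2}8\min\{k,1-k\}.
\]
So the stationary solution $\delta_0$ is an entropy solution. The stationary solution $\delta_1$ is not, because for $\eta(k)=k^2$ we have $\partial_x(q(u))=q(1)\delta_1$ with $q(1)=-2\int_0^1f[\delta_1]\diff k>0$. By Theorem \ref{thm:one}, a second solution starts from $\delta_1$.

For the lower bound let $\nu_l=F_\tau^l\delta_0$, $1\leq l\leq N$. These are probability measures on $[-1,1]$ with density at most $1/\tau$, so $\nu_l(\{|x|>\tau/4\})\geq1/2$. By \eqref{eq:log2} and the Cauchy--Schwarz inequality,
\[
\Big(\frac{\log2}2\Big)^2\leq\Big(\int_{\tau/8<|a|\leq1}\nu_l(I_a)\frac{\diff a}{|a|}\Big)^2\leq2\log(8N)\int_\R\nu_l(I_a)^2\frac{\diff a}{|a|}.
\]
Let $\Gamma_l=\iint|x-y|\diff\nu_l(x)\diff\nu_l(y)$. Since $\nu_l$ has no atoms, $\int\sgn(x-y)\diff\nu_l(y)=2u_{\nu_l}(x)-1$, and the integral of this function against $P_0[\nu_l|_{I_a}]$ is $\nu_l(I_a)^2/2$. Convexity of the absolute value gives
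\[
\Gamma_{l+1}-\Gamma_l\geq2\tau\int(2u_{\nu_l}-1)\diff J[\nu_l]=\frac\tau8\int_\R\nu_l(I_a)^2\frac{\diff a}{|a|}\geq\frac{\tau(\log2)^2}{64\log(8N)}.
\]
Summing over $1\leq l<N$, we obtain for $N\geq2$
\[
\|\nu_N-\delta_0\|\geq\int|x|\diff\nu_N\geq\frac{\Gamma_N}2\geq\frac{(\log2)^2}{256\log(8N)}.
\]
Finally, $\|\mu_1^N-\nu_N\|\leq C/N$ by \eqref{eq:consistency} and \eqref{V3}. This gives the claim for large $N$.
\end{proof}

\end{document}
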